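\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\HH{{\rm H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Manifolds with two smooth fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study manifolds of Picard number two in a product of two projective spaces whose two projections are smooth morphisms. The fibers are assumed to be covered by lines, with no line lying on two of them, and are otherwise arbitrary. We show that one projection is a projective bundle, and that the manifold is rational homogeneous whenever both relative dimensions are at least three. As an application we describe such correspondences in any Picard number.
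\end{abstract}

\maketitle

\section{Introduction}

All the contractions of a rational homogeneous variety are smooth, and one would like to know how far smoothness alone goes towards producing a group action. The basic case is that of a manifold of Picard number two with two smooth fibrations.

The known results prescribe the fibers of at least one of them. Complete flag manifolds are characterized by their $\P^1$-bundle structures \cite{OSWW}. Occhetta, Romano and Sol\'a Conde \cite{ORS} proved that two mutually uniform projective bundle structures force homogeneity. Rampazzo and Zhang \cite{RZ} have classified roofs, where the two bundles have the same rank, without assuming uniformity. Jiang and Li \cite{JL} allow arbitrary fibers on one side, provided that the other fibration is the universal $\P^1$-bundle of a complete family of rational curves. This is the core of their proof of the Campana--Peternell conjecture.

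In this paper neither fiber is prescribed, and neither fibration is assumed to be locally trivial. We regard a manifold $Y\subset\P^{N_+}\times\P^{N_-}$ with smooth projections as an incidence geometry. We ask that the fibers be covered by lines, and that two fibers never share a line. The latter is a weak form of the axiom that two points lie on at most one block. Our main result (Theorem \ref{thm:main}) says that, if $Y$ has Picard number two, then one projection must be a projective bundle. If moreover both fibers have dimension at least three, then $Y$ is the rational homogeneous variety given by two adjacent nodes of a Dynkin diagram. Homogeneity fails if we drop either the incidence condition or the condition on the dimensions (Remark \ref{rem:examples}). For fibers of dimension one or two our classification is not complete: one explicit numerical case remains open. In Theorem \ref{thm:general} we remove the hypothesis on the Picard number of $Y$.

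The central step is Theorem \ref{thm:cartan}, which bounds the Cartan matrix formed by the two relative canonical divisors. For roofs such a bound is proved in \cite[Lemma 2.4]{RZ} by a maximum principle for Chern roots, and we borrow that argument. Arbitrary fibers have no Chern roots, so we use characters of a truncated cohomology ring instead. Quantum cohomology provides such characters on the bases, and the hard Lefschetz theorem removes the obstructions to extending them to $Y$. Relations of high degree and counts of sections are also the tools used in \cite[\S3]{JL} to bound a trace for complete families of rational curves. The homogeneity theorem of \cite{JL} enters only in the final identification of $Y$.

\medskip
\noindent{\bf Outline:} Section \ref{sec:prelim} recalls some facts on rational homogeneous varieties and develops the cohomological tools. Section \ref{sec:setup} contains the assumptions and the statement of the Main Theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:appl} deals with arbitrary Picard number.

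\section{Preliminaries}\label{sec:prelim}

Varieties are complex and projective unless otherwise stated, and $\rho_X$ is the Picard number of $X$. Cohomology has complex coefficients. A class in $\HH^k(X)$ is said to have \emph{weight} $k/2$; the words even and odd refer to $k$. The \emph{pseudoindex} of a Fano manifold is the least anticanonical degree of a rational curve. For quantum cohomology we refer to \cite{CK}.

\subsection{Rational homogeneous varieties}
As in \cite{ORS}, $\cD(I)$ is the rational homogeneous variety given by the Dynkin diagram $\cD$ marked on the set of nodes $I$.

\begin{theorem}[{\cite[Theorem 35.2]{JL}}]\label{thm:JL}
Let $X$ be a manifold with $\rho_X=1$. Suppose that a component of the normalized space of rational curves of $X$ is proper, covers $X$, and parametrizes only free curves. Then $X$ is rational homogeneous.
\end{theorem}

\begin{proposition}[{\cite[\S4]{LM}, \cite{HM1,HM2}}]\label{prop:lines}
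Let $X=G/P$ have Picard number one, with $G={\rm Aut}^\circ(X)$. The variety $\cV$ of lines of $X$ through the point fixed by $P$ is smooth and irreducible, and one of the following holds:
\begin{enumerate}
\item[(a)] $P$ acts transitively on $\cV$;
\item[(b)] $X={\rm F}_4(4)$, and $\cV$ is a hyperplane section of the spinor tenfold;
\item[(c)] $X={\rm F}_4(3)$ or $X={\rm C}_n(k)$, $1<k<n$. Then $\rho_\cV=2$, one elementary contraction of $\cV$ is birational, and the other maps onto a projective space on which $P$ acts transitively.
\end{enumerate}
\end{proposition}

\subsection{Smooth Fano fibrations}\label{ssec:fib}
Let $p:Y\to X$ be a smooth morphism whose base and fibers are Fano manifolds of Picard number one. Let $F$ be a fiber, $f=\dim F$, and write
$$-K_{Y/X}=ay-bx,$$
where $x$ is an ample divisor class on $X$ and $y$ is a relatively ample one. Thus $a>0$.

Since $X$ is simply connected, $\HH^*(Y)\to\HH^*(F)$ is surjective by Deligne's theorem. Choose homogeneous classes $v_\alpha\in\HH^*(Y)$, with $v_0=1$, restricting to a basis of the $y$-primitive cohomology of $F$. Let $d_\alpha\le f/2$ be their weights, and set $e_\alpha=f+1-2d_\alpha$. The classes
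$$y^iv_\alpha,\qquad 0\le i<e_\alpha,$$
have weight at most $f$ and form a basis of $\HH^*(Y)$ over $\HH^*(X)$. We call it a \emph{Lefschetz basis}.

\begin{lemma}\label{lem:seidel}
\begin{enumerate}
\item In the matrix of multiplication by $y$ in a Lefschetz basis, the diagonal entries corresponding to even basis elements have average $(b/a)x$.
\item Suppose that $a,b\in\Z$ and that $x$ has degree one on some rational curve. Then the numbers $B_j=\sum_{i\equiv j \bmod a}\dim\HH^{2i}(F)$ satisfy $B_{j+b}=B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\to\P^1$ be the pullback of $p$ to the normalization of a rational curve of $x$-degree $\delta$. Let $\iota:F\to W$ be the inclusion of a fiber, and $\epsilon$ its class. The even cohomology of $W$ is $V\oplus\epsilon V$, where $V\simeq\HH^{\rm even}(F)$ is spanned by the even basis elements.

For a curve class $\beta$ with $\epsilon\cdot\beta=1$, let $\Psi_\beta$ be the operator on $V\oplus\epsilon V$ given by the two-point genus zero invariants of class $\beta$. Set $\Psi=\sum_\beta s^{y\cdot\beta}\Psi_\beta$. Its block $\epsilon V\to V$, viewed as an endomorphism $S=\sum s^{y\cdot\beta}S_\beta$ of $V$, satisfies
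$$\int_FS_\beta(u)\,u'=\langle\iota_*u,\iota_*u'\rangle_\beta .$$
This is the Seidel operator of the fibration, which is invertible \cite{Sei,McD} (the algebraic and symplectic invariants agree by \cite{Sie}). By the dimension formula, $S_\beta$ raises weights by $b\delta-a(y\cdot\beta)$. Hence $\det S$ is a nonzero multiple of $s^{(b\delta/a)\dim V}$. Taking $\delta=1$ and $s=1$ proves (2).

Now weight a curve class by $q^{\epsilon\cdot\beta}s^{y\cdot\beta}$, and put $\theta=s\,\partial/\partial s$. By the divisor axiom, the quantum multiplications by $\epsilon$ and $y$ are, modulo $q^2$,
$$\begin{pmatrix}0&0\\1&0\end{pmatrix}+q\Psi,\qquad
\begin{pmatrix}P&0\\N&P\end{pmatrix}+q\,\theta\Psi .$$
The second matrix has this shape because the two operators commute at $q=0$. Curves in the fibers have positive anticanonical degree, so they do not contribute to the diagonal of $N$. Thus (1) amounts to $\tr N=(b\delta/a)\dim V$.

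Let $\Psi_0$ be the block $V\to V$ of $\Psi$. Commutation at order $q$ gives
$$SP=PS,\qquad \theta S=SN+[\Psi_0,P].$$
Therefore $\tr N=\tr(S^{-1}\theta S)=\theta\log\det S=(b\delta/a)\dim V$.
\end{proof}

\subsection{Truncated characters}

\begin{definition}
Let $w\ge2$ be an integer. A \emph{$w$-character} of a manifold $X$ is a linear form $\chi$ on the classes of weight less than $w$ such that $\chi(1)=1$, $\chi$ vanishes on odd classes, and $\chi(uu')=\chi(u)\chi(u')$ whenever the weights of $u$ and $u'$ add up to less than $w$.
\end{definition}

The next proof uses the description of point descendants as equivariant volumes of spaces of based maps (cf. \cite{Giv,Bra}). Gromov--Witten methods also appear in recent work on the Mukai conjecture \cite{OAI,Li}, and we claim no priority for this lemma.

\begin{lemma}\label{lem:exist}
A Fano manifold $X$ of pseudoindex at least $w$ has a $w$-character $\chi$ with $\chi(K_X)\ne0$.
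\end{lemma}

\begin{proof}
Set the quantum parameters equal to one. The quantum and cup products agree when the total weight is less than $w$. So it suffices to show that quantum multiplication $U$ by $-K_X$ on the even cohomology is not nilpotent: a character of the quantum ring with nonzero value on $K_X$ then restricts to the required $\chi$.

For a curve class $\beta\neq0$ put $k=-K_X\cdot\beta$ and $g_\beta=\langle\psi^{k-2}{\rm pt}\rangle_\beta$. Embed $X$ in a projective space, and let $d$ be the degree of $\beta$. Fix a very general point $z=[v]\in X$, so that all rational curves through $z$ are free. Let $\Gamma$ be the stack of genus zero stable maps to $X\times\P^1$ of class $(\beta,1)$ that pass through $(z,\infty)$ and have no vertical component over $\infty$. Its virtual dimension is $k$. Givental's map to the space of quasimaps restricts to a proper $\C^*$-equivariant morphism from $\Gamma$ to the affine space of vector polynomials
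$$v\zeta^d+u_1\zeta^{d-1}+\dots+u_d,$$
in which $u_j$ has weight $j$.

The maps with irreducible domain form an unobstructed open subset, which embeds in this affine space. Let $Z$ be the closure of its image. A map with vertical components over $l\geq1$ points has a horizontal component through $z$, which is free or constant and has anticanonical degree at most $k-2l$. The image of such maps has dimension at most $k-l$. Hence the virtual class of $\Gamma$ pushes forward to $[Z]$.

The fixed locus of $\Gamma$ is the fiber of $\overline M_{0,1}(X,\beta)$ over $z$, with virtual normal Euler class $\hbar(\hbar-\psi)$. By localization \cite{GP}, $g_\beta$ is the equivariant multiplicity of $Z$, namely $\lim_{s\to1}(1-s)^kh_Z(s)$, where $h_Z$ is the Hilbert series. Thus $g_\beta\ge0$. If $Z\neq\emptyset$, then $k$ of the coordinates are algebraically independent on $Z$, so $g_\beta\ge d^{-k}$. Apply this to the multiple covers of a rational curve through $z$. We find a constant $C$ such that $G(t)=1+\sum_\beta g_\beta t^{-K_X\cdot\beta}$ satisfies
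\begin{equation}\label{eq:growth}
G(eCk)\ge e^k\quad\text{for infinitely many }k.
\end{equation}

On the other hand, $G$ is a component of a flat section of the quantum connection (\cite[\S10.2]{CK} and the string equation). After multiplying the components of weight $j$ by $t^j$, this section solves
$$t\,\sigma'(t)=(tU+\mu)\,\sigma(t),$$
where $\mu$ is the weight operator. If $U$ were nilpotent, then for every $\eta>0$ there would be a norm with $\|U\|\le\eta$. Gronwall's inequality would give $G(t)=O(e^{2\eta t})$ as $t\to+\infty$, contradicting (\ref{eq:growth}).
\end{proof}

\begin{proposition}\label{prop:extend}
Let $p:Y\to X$ be as in Section \ref{ssec:fib}, and let $w\ge f+2$. Every $w$-character $\chi$ of $X$ extends to a $w$-character $\chi'$ of $Y$ with $|\chi'(y)|\ge|b/a|\,|\chi(x)|$.
\end{proposition}

\begin{proof}
Put $\Lambda_k=\C[t]/(t^k)$, with $t$ of weight one. Sending an even class $u$ of weight $j<w$ to $\chi(u)t^j$, and all other homogeneous classes to zero, defines a graded homomorphism $\HH^*(X)\to\Lambda_w$. Set
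$$R_w=\HH^*(Y)\otimes_{\HH^*(X)}\Lambda_w.$$
This is a graded commutative $\Lambda_w$-algebra, free on the Lefschetz basis. Fiber integration gives it a perfect pairing $\langle u,u'\rangle=\int uu'$ of weight $-f$. We claim that any such algebra $R_k$ over $\Lambda_k$, with $k\ge f+2$, lifts to $\Lambda_{k+1}$. Symmetry is understood in the graded sense below.

Let $R_{k+1}$ be the free $\Lambda_{k+1}$-module on the same basis. Homogeneous elements of weight less than $k$ lift uniquely. So the operator $y$, the pairing and the products $v_\alpha v_\beta$ lift, and $y$ remains self-adjoint, since only weights at most $f+1$ are involved.

Let $E$ be the free $\Lambda_{k+1}[y]$-module on the $v_\alpha$. The kernel of $E\to R_{k+1}$ is generated by elements
$$r_\alpha=y^{e_\alpha}v_\alpha-t\,r'_\alpha$$
of weight $f+1-d_\alpha$. Let $m:E\times E\to R_{k+1}$ be the $\Lambda_{k+1}[y]$-bilinear map with $m(v_\alpha,v_\beta)=v_\alpha v_\beta$. The element $m(r_\alpha,v_\beta)$ is divisible by $t^k$ and has weight $f+1-d_\alpha+d_\beta$. Hence
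\begin{equation}\label{eq:light}
m(r_\alpha,v_\beta)=0\quad\text{if }d_\beta\le d_\alpha .
\end{equation}

Consider $T(u,u',u'')=\langle m(u,u'),u''\rangle$. It is symmetric modulo $t^k$, and $y$ can be moved from any argument to any other. To prove that it is symmetric, we only need to test it on $y^jv_\alpha,v_\beta,v_\gamma$, with $d_\alpha\ge d_\beta,d_\gamma$ and total weight $f+k$. Then $j\ge2f+2-3d_\alpha\ge e_\alpha$, so
$$y^jv_\alpha=y^{j-e_\alpha}r_\alpha+t\,y^{j-e_\alpha}r'_\alpha .$$
The first summand contributes zero in the first two positions by (\ref{eq:light}), and in the third because it vanishes in $R_{k+1}$. The second summand contributes symmetrically, because $t\cdot t^k=0$. So $T$ is symmetric. As the pairing is perfect, $m$ descends to a product on $R_{k+1}$, with unit $v_0$.

Next consider $Q(u_1,\dots,u_4)=\langle u_1u_2,u_3u_4\rangle$. Again $y$ can be moved between the arguments, and $Q$ is symmetric modulo $t^k$. We test it on $y^jv_\alpha$ and three generators of weight at most $d_\alpha$, with total weight $f+k$. Then $j\ge2f+2-4d_\alpha\ge e_\alpha$, so $y^jv_\alpha\in tR_{k+1}$. Thus $Q$ is symmetric. Since $\langle(u_1u_2)u_3,u_4\rangle=Q(u_1,\dots,u_4)$, the product is associative, and the claim follows.

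The structure constants and the associativity equations have bounded weights. So $R_w$ lifts to a free graded $\C[t]$-algebra. Let $\overline R$ be its fiber at $t=1$. Every eigenvalue of $y$ on the even part of $\overline R$ is the value at $y$ of a character of $\overline R$. Such a character induces a $w$-character of $Y$ extending $\chi$, because nothing has changed in weights less than $w$. By Lemma \ref{lem:seidel}(1), these eigenvalues have average $(b/a)\chi(x)$, so one of them has the required absolute value.
\end{proof}

\subsection{Fano manifolds of large index}
We will need an auxiliary statement of Barth--Lefschetz type. The first part of its proof is the diagonal argument of Deligne, Fulton and Lazarsfeld \cite[\S9]{FL}.

\begin{lemma}\label{lem:barth}
Let $F\subset\P^N$ be a manifold of dimension $f$ and Picard number one, covered by lines, with hyperplane class $H$ and $-K_F=aH$. Put $m=f+1-a$, and assume that $m\geq1$ and $3a>2f$. Then $\HH^{2j}(F)=\C H^j$ whenever $2j\le a-m$.
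\end{lemma}

\begin{proof}
Let $\cU\to\cM$ be the universal family of lines of $F$. It is a closed subscheme of the bundle $\P$ of tangent directions of $F$. Let $\cV\subset\P^{f-1}$ be its fiber over an arbitrary point. Deformations of a line $\ell$ fixing a point have tangent and obstruction spaces $\HH^i(N_{\ell/F}(-1))$, $i=0,1$, whose dimensions differ by $a-2$. So $\cV$ is locally defined in $\P^{f-1}$ by $m$ equations.

Let $J\subset\P^{2f-1}$ be the set of points $[u:u']$ with $u,u'\ne0$ and $[u],[u']\in\cV$. It is locally defined by $2m$ equations, and it meets the linear space $u=u'$, of codimension $f$, in the compact set $\cV$. By the Lefschetz theorem for singular quasiprojective varieties \cite[Part II, \S1.2]{GM}, the pair $(J,\cV)$ is $k$-connected, where $k=f-1-2m=a-m-2$.

Let $L\subset S^{2f-1}$ be the circle bundle over $\cV$. Passing to circle bundles, restriction to the diagonal $\HH^i(L\times L)\to\HH^i(L)$ is injective for $i\le k$. So the reduced cohomology of $L$ vanishes in this range. The Gysin sequence gives $\HH^i(\P^{f-1},\cV)=0$ for $i\le k+1$. By the Leray spectral sequence over $F$, the map $\HH^i(\P)\to\HH^i(\cU)$ is onto for $i\le k$.

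We now argue by induction on $j\geq1$. Let $u\in\HH^{2j}(F)$. On $\cU$ write $u=u_0+Hu_1$ and $H^2=\lambda H-\nu$, with $u_0,u_1,\lambda,\nu$ coming from $\cM$. The tautological class of $\P$ restricts to $\lambda-2H$. Since $2j-2\le k$, the induction hypothesis shows that $u_1$ is, on $\cU$, a polynomial in $H$ and $\lambda$. On $\cU\times_\cM\cU$, with superscripts denoting the two marked points, we have
$$u^{(1)}-u^{(2)}=(H^{(1)}-H^{(2)})u_1,\qquad (H^{(1)}-H^{(2)})(\lambda-H^{(1)}-H^{(2)})=0.$$
Thus $u^{(1)}-u^{(2)}=\varphi(H^{(1)},H^{(2)})$ for a form $\varphi$ of degree $j$. On the space of chains of two lines this gives
\begin{equation}\label{eq:chain}
u^{(1)}-u^{(3)}=\varphi(H^{(1)},H^{(2)})+\varphi(H^{(2)},H^{(3)}).
\end{equation}

Since $3a>2f$, two general points of $F$ are joined by a chain of two lines \cite[Theorem 3.14]{HK}. Their cones of lines have codimension $m$, so they meet in dimension at least $f-2m\ge j$. Hence (\ref{eq:chain}) holds on a manifold mapping onto $F\times F$ by the end points, whose general fiber has dimension $e\ge j$ and positive degree with respect to $H^{(2)}$.

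The classes $1,H^{(2)},\dots,(H^{(2)})^e$ on this manifold are independent over $\HH^*(F\times F)$. Indeed, multiplying a relation of degree $i$ by $(H^{(2)})^{e-i}$ and pushing forward shows that its leading coefficient is zero. So the constant term of (\ref{eq:chain}) is an identity on $F\times F$. Restricting it to $F\times\{{\rm pt}\}$ gives $u=\varphi(H,0)$.
\end{proof}

\section{Setup}\label{sec:setup}

Let $Y\subset\P^{N_+}\times\P^{N_-}$ be a smooth connected subvariety. Denote by $p_\pm:Y\to X_\pm$ the projections onto their images, and by $H_\pm$ the pullbacks of the hyperplane classes. A fiber $F_\pm$ of $p_\pm$ will be identified with its image in $X_\mp$.

\begin{assumption}\label{ass}
For each choice of sign:
\begin{enumerate}
\item[(A1)] $p_\pm$ is smooth, with connected fibers of dimension $f_\pm\ge1$ and Picard number one;
\item[(A2)] the fibers of $p_\pm$ are covered by lines;
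\item[(A3)] the fibers of $p_\pm$ over two distinct points have no line in common.
\end{enumerate}
\end{assumption}

Let $\ell_\pm$ be a line in a fiber of $p_\pm$, and set
$$a_\pm=-K_Y\cdot\ell_\pm,\qquad b_\pm=K_{Y/X_\pm}\cdot\ell_\mp .$$
Thus $a_\pm$ is the index of $F_\pm$, and $a_\pm\ge2$ by (A2).

If $\rho_Y=2$, the lines $\ell_\pm$ span the Mori cone, so $Y$ and $X_\pm$ are Fano, with $\rho_{X_\pm}=1$. In this case only smoothness has to be required in (A1): the rest follows from the simple connectedness of $X_\pm$ and the Leray--Hirsch theorem. Moreover
\begin{equation}\label{eq:can}
-K_{Y/X_\pm}=a_\pm H_\mp-b_\pm H_\pm,\qquad -K_{X_\pm}=(a_\mp+b_\pm)H_\pm .
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $Y$ satisfy Assumption \ref{ass}, with $\rho_Y=2$. Up to exchanging the signs, the fibers of $p_-$ are linear spaces $\P^r$, and one of the following holds:
\begin{enumerate}
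\item $Y\simeq\cD(i,j)$, for two adjacent nodes $i,j$ of a Dynkin diagram $\cD$;
\item $r=1$, and $Y$ is the universal family of lines of ${\rm F}_4(4)$;
\item $r\le2$, and $a_+\le f_+<b_+\le(1+1/r)a_+$.
\end{enumerate}
In particular, $Y$ is rational homogeneous if $f_+,f_-\ge3$.
\end{theorem}

\begin{remark}\label{rem:examples}
The variety in (2) satisfies Assumption \ref{ass} and is not homogeneous. Condition (A3) cannot be omitted either. In a symplectic vector space of dimension $2n$, consider the pairs formed by an isotropic $k$-plane, $1<k<n$, and a hyperplane containing it. They form a manifold of Picard number two satisfying (A1) and (A2). Its fibers are $\P^{2n-k-1}$ and an odd symplectic Grassmannian, which is not homogeneous \cite{Mih}.

We do not classify case (3), in which the lines in the fibers of $p_-$ are not a complete family of lines of $X_+$. Its inequalities are satisfied by ${\rm F}_4(3,4)$, with $r=1$, $a_+=f_+=6$ and $b_+=9$. We know no other example.
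\end{remark}

\begin{lemma}\label{lem:b}
Under Assumption \ref{ass} we have $b_\pm\ge f_\pm$.
\end{lemma}

\begin{proof}
The line $\ell_-$ is a section of $p_+$ over the line $p_+(\ell_-)$. Its normal bundle in $p_+^{-1}(p_+(\ell_-))$ has rank $f_+$ and degree $-b_+$, so it moves in a family of sections of dimension at least $f_+-b_+$. These sections have $H_-$-degree zero. Hence they lie in fibers of $p_-$ containing $p_+(\ell_-)$, and distinct sections lie in distinct fibers. By (A3), $f_+\le b_+$. The other inequality is symmetric.
\end{proof}

\begin{lemma}\label{lem:class}
Let $Y$ satisfy Assumption \ref{ass}, and let $Z$ be the set of points joined to a given point by chains of fibers of $p_+$ and $p_-$. Then $Z$ is a smooth closed subvariety satisfying Assumption \ref{ass}, with the same numbers $f_\pm,a_\pm,b_\pm$, and $\rho_Z=2$. If $F_+$ and $F_-$ have no odd cohomology, neither has $Z$.
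\end{lemma}

\begin{proof}
Let $T_0$ be the given point and $T_{k+1}=T_k\times_{X_\pm}Y$, with alternating signs. These are connected manifolds, and their images in $Y$ increase with $k$. So $Z$ is the image of some $T_k$, and it is closed and irreducible. Since $Z=p_\pm^{-1}(p_\pm(Z))$ and $p_\pm$ is smooth, the singular locus of $Z$ is a union of fibers of both maps. Being a proper subset of $Z$, it is empty.

The map $\HH^*(Z)\to\HH^*(T_k)$ is injective. This gives the last assertion, since $T_k$ is a tower of fibrations with simply connected fibers $F_\pm$. A class in $\HH^2(Z)$ that vanishes on $\ell_+$ and $\ell_-$ comes from both $p_+(Z)$ and $p_-(Z)$. By induction it vanishes on every $T_k$, so it is zero. Thus $\rho_Z=2$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The Cartan inequality}
The following result uses neither lines nor the incidence condition.

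\begin{theorem}\label{thm:cartan}
Let $Y$ be a Fano manifold with $\rho_Y=2$ whose elementary contractions $p_\pm:Y\to X_\pm$ are smooth, of relative dimensions $f_\pm$. Write $-K_{Y/X_\pm}=a_\pm H_\mp-b_\pm H_\pm$, with $H_\pm$ ample on $X_\pm$. If one of $X_\pm$ has pseudoindex at least $\max(f_+,f_-)+2$, then
$$b_+b_-\le a_+a_- .$$
\end{theorem}

\begin{proof}
Put $w=\max(f_+,f_-)+2$. Let $R$ be the graded commutative algebra generated by the classes of $Y$ of weight less than $w$, subject only to the relations of weight less than $w$. Define $A_\pm$ in the same way from $X_\pm$. The $w$-characters of $Y$ are the characters of $R$. They form an affine cone $\Sigma$, on which $\C^*$ acts with positive weights.

We claim that a Lefschetz basis $\{y^iv_\alpha\}$ of $p_\pm$ generates $R$ as an $A_\pm$-module. The submodule it generates contains all the elements of weight less than $w$. It is stable under $y$, because $f_\pm+1<w$. It is stable under each $v_\beta$, because $v_\beta\,y^iv_\alpha=y^i(v_\beta v_\alpha)$ and $v_\beta v_\alpha$ has weight at most $f_\pm$. So it is an ideal containing $1$, which proves the claim.

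Since this basis is free over $\HH^*(X_\pm)$, the kernel $I$ of $R\to\HH^*(Y)$ is generated by the kernel of $A_\pm\to\HH^*(X_\pm)$. We obtain two finite sets $G_+$ and $G_-$ of homogeneous functions on $\Sigma$, coming from $A_+$ and $A_-$, which generate the same ideal. Their only common zero is the vertex, as $R/I$ has finite dimension.

We now follow the proof of \cite[Lemma 2.4]{RZ}. The sets
$$K_\varepsilon=\{\chi\in\Sigma:\ |g(\chi)|\le\varepsilon\ \text{ for all }g\in G_+\cup G_-\}$$
are compact, and shrink to the vertex as $\varepsilon\to0$. Let $M_\pm$ be the maximum of $|\chi(H_\pm)|$ on $K_\varepsilon$. By Lemma \ref{lem:exist}, Proposition \ref{prop:extend} and rescaling, one of $M_\pm$ is positive.

Choose $\chi\in K_\varepsilon$ with $|\chi(H_+)|=M_+$. Proposition \ref{prop:extend} gives $\chi'\in\Sigma$ which agrees with $\chi$ on $A_+$ and satisfies $|\chi'(H_-)|\ge|b_+/a_+|M_+$. As $R$ is finite over $A_+$, the point $\chi'$ also tends to the vertex as $\varepsilon\to0$. The functions in $G_+$ take the same values at $\chi$ and $\chi'$. For $h\in G_-$ write $h=\sum_{g\in G_+}c_gg$. Then
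$$h(\chi')-h(\chi)=\sum_{g\in G_+}\bigl(c_g(\chi')-c_g(\chi)\bigr)g(\chi)=o(\varepsilon).$$
So $\chi'$ lies in $K_\varepsilon$ after rescaling by a factor $1-o(1)$. This and the symmetric argument give
$$|b_+/a_+|\,M_+\le(1+o(1))M_-,\qquad |b_-/a_-|\,M_-\le(1+o(1))M_+ .$$
We conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By (\ref{eq:can}) and Lemma \ref{lem:b}, the pseudoindex of $X_\pm$ is $a_\mp+b_\pm\ge f_\pm+2$. Hence Theorem \ref{thm:cartan} applies, and
\begin{equation}\label{eq:cartan}
b_+b_-\le a_+a_- .
\end{equation}
By the Kobayashi--Ochiai theorem \cite{KO}, $a_\pm\le f_\pm+1$. If equality holds then $F_\pm$ is a linear space, and if $a_\pm=f_\pm$ then $F_\pm$ is a quadric.

\medskip
\noindent{\em Step $1$: Up to exchanging the signs, $F_-=\P^r$ is linear, $b_-=r$, and $b_+\le(1+1/r)a_+$.}
\medskip

Suppose first that $b_\pm\ge a_\pm$ for both signs. By (\ref{eq:cartan}) we have $a_\pm=b_\pm\ge f_\pm$, so each fiber is a linear space or a quadric. By Lemma \ref{lem:class} we may assume, in order to reach a contradiction, that $Y$ has no odd cohomology. Then the Euler characteristics $e(X_\pm)$ are positive.

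We use a Chern number, as in \cite[Lemma 2.4]{RZ}. Let $T_\pm$ be the relative tangent bundles. By the self-intersection formula for the relative diagonal, $p_{\pm*}(c_1(T_\pm)c_{f_\pm}(T_\pm))$ is the trace of multiplication by $c_1(T_\pm)$ over $\HH^*(X_\pm)$. This trace vanishes by Lemma \ref{lem:seidel}(1). The relative tangent sequence then gives
$$\int_Yc_1(T_\pm)\,c_{\dim Y-1}(Y)=e(X_\pm)\int_{F_\pm}c_1(F_\pm)\,c_{f_\pm-1}(F_\pm)>0 .$$
This is impossible, because $c_1(T_+)/a_++c_1(T_-)/a_-=0$ by (\ref{eq:can}).

We may therefore assume that $b_-<a_-$. Then $f_-\le b_-\le a_--1\le f_-$. So $F_-$ is a linear space of dimension $r=f_-=b_-$, and the bound on $b_+$ is (\ref{eq:cartan}).

\medskip
\noindent{\em Step $2$: If $F_-=\P^r$ is linear and $b_+=f_+$, then (1) or (2) holds.}
\medskip

Let $\cM\to X_-$ be the Grassmann bundle of lines in the fibers of $p_-$, which has dimension $\dim Y+r-2$. Such a line is free in $Y$. Since $p_+$ is smooth, its image is free in $X_+$. By (\ref{eq:can}), the Hilbert scheme of $X_+$ is smooth at this line, of dimension
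$$\dim X_++(r+1+b_+)-3=\dim Y+r-2 .$$
By (A3), $\cM$ maps injectively to the Hilbert scheme, hence isomorphically onto a connected component. By Theorem \ref{thm:JL}, $X_+=G/P$ with $G={\rm Aut}^\circ(X_+)$. By Proposition \ref{prop:lines}, $\cM$ is the variety of all the lines of $X_+$.

The action of $G$ on $\cM$ descends to $X_-$ by Blanchard's lemma. It preserves $Y\subset X_+\times X_-$, which is the image of the universal line. Over the point fixed by $P$, the map from the universal line to $Y$ is a $P$-equivariant $\P^{r-1}$-bundle $\cV\to F_+$.

In case (b) of Proposition \ref{prop:lines} we have $\rho_\cV=1$, so $r=1$ and (2) holds. In case (c), since $\rho_{F_+}=1$, the map $\cV\to F_+$ is the contraction of fiber type. Thus $P$ is transitive on $F_+$ in cases (a) and (c), and $Y\simeq\cD(i,j)$. If the nodes were not adjacent, $Y$ would contain a product of lines $\ell_+\times\ell_-$, against (A3). So (1) holds.

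\medskip
\noindent{\em Step $3$: Case $b_+>f_+$.}
\medskip

If $F_+$ is linear then, as $b_-=f_-$, Step 2 applies with the signs exchanged. It gives (1), because in (2) one of the fibers is not linear. Otherwise $a_+\le f_+$, and the inequalities of (3) hold by Step 1. It remains to show that $r\le2$.

Write $F,f,a,b$ for $F_+,f_+,a_+,b_+$, and set $m=f+1-a$ and $c=b-a$. Then
$$1\le m\le c\le a/r .$$
Suppose that $r\ge3$. Then $2c\le a-m$. Also $a\ge3m$, so $3a>2f$. By Lemma \ref{lem:barth}, $\dim\HH^{2c}(F)=1$.

Consider the numbers $B_j$ of Lemma \ref{lem:seidel}. Since $f-c-a=m-1-c<0$ and $c<a$, the only integer in $[0,f]$ congruent to $f-b$ modulo $a$ is $f-c$. By Poincar\'e duality, $B_{f-b}=1$. On the other hand, both $f$ and $f-a$ lie in $[0,f]$, so $B_f\ge2$. This contradicts Lemma \ref{lem:seidel}(2), and completes the proof. \qed

\section{Applications}\label{sec:appl}

Lemma \ref{lem:class} allows us to remove the hypothesis on the Picard number of $Y$.

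\begin{theorem}\label{thm:general}
Let $Y$ satisfy Assumption \ref{ass}, with $f_+,f_-\ge3$. Then $Y$ is a disjoint union of rational homogeneous varieties of the form $\cD(i,j)$, with $i,j$ adjacent, each of which is a union of fibers of both projections. The maps $p_\pm$ are locally trivial in the analytic topology, their fibers are rational homogeneous, and one of them is a projective bundle. If one of $X_\pm$ has Picard number one, then $Y$, $X_+$ and $X_-$ are rational homogeneous.
\end{theorem}

\begin{proof}
Being joined by a chain of fibers is an equivalence relation on $Y$. By Lemma \ref{lem:class} and Theorem \ref{thm:main}, each class is of the form $\cD(i,j)$, and $p_\pm$ restrict to its two contractions. So every fiber of $p_\pm$ is rational homogeneous. Such varieties are rigid, hence the two families are locally trivial. One of them has linear fibers, by Theorem \ref{thm:main}. Finally $\rho_Y=\rho_{X_\pm}+1$, so the last assertion follows from the same theorem.
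\end{proof}

\begin{thebibliography}{OSWW}

\bibitem[Bra]{Bra} A. Braverman, \emph{Instanton counting via affine Lie algebras I: equivariant $J$-functions of (affine) flag manifolds and Whittaker vectors}, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.

\bibitem[CK]{CK} D. A. Cox and S. Katz, \emph{Mirror symmetry and algebraic geometry}, Amer. Math. Soc., 1999.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981.

\bibitem[Giv]{Giv} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no. 13.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[HK]{HK} J.-M. Hwang and S. Kebekus, \emph{Geometry of chains of minimal rational curves}, J. Reine Angew. Math. 584 (2005).

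\bibitem[HM1]{HM1} J.-M. Hwang and N. Mok, \emph{Deformation rigidity of the 20-dimensional $F_4$-homogeneous space associated to a short root}, Encyclopaedia Math. Sci. 132, Springer, 2004.

\bibitem[HM2]{HM2} J.-M. Hwang and N. Mok, \emph{Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. 160 (2005).

\bibitem[JL]{JL} T. Jiang and J. Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).

\bibitem[Li]{Li} D. Li, \emph{On Fujita's advanced generalized Mukai conjecture}, arXiv:2611.05452.

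\bibitem[McD]{McD} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000).

\bibitem[Mih]{Mih} I. A. Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups 12 (2007).

\bibitem[OAI]{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint, 2026.

\bibitem[ORS]{ORS} G. Occhetta, E. A. Romano and L. E. Sol\'a Conde, \emph{Manifolds with two projective bundle structures}, arXiv:2001.06215.

\bibitem[OSWW]{OSWW} G. Occhetta, L. E. Sol\'a Conde, K. Watanabe and J. A. Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties}, arXiv:1407.3658.

\bibitem[RZ]{RZ} M. Rampazzo and N. Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem[Sei]{Sei} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

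\bibitem[Sie]{Sie} B. Siebert, \emph{Algebraic and symplectic Gromov--Witten invariants coincide}, Ann. Inst. Fourier 49 (1999).

\end{thebibliography}

\end{document}
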